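\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aad}{\operatorname{aad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\title[The Maximal Stretch of Uniform Spanning Trees]{A Cubic Resistance Inequality and the Maximal Stretch of Uniform Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
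We prove a cubic inequality for the probabilities with which a path of a random spanning tree visits the vertices of a finite network. We use it to answer both parts of an extremal question posed by Wagner in 2015.
Among simple graphs on $n$ vertices, the largest ratio between the expected distance of two vertices in the uniform spanning tree (UST) and their graph distance is of order $n^{4/5}$.
If both distances are first averaged over all pairs of vertices, the largest ratio is of order $(n/\log\log n)^{4/5}$.
\end{abstract}
\maketitle

\section{Introduction}

Consider a finite connected network $G=(V,E)$ in which each edge $xy$ has a conductance $c_{xy}>0$, and put $c_x=\sum_yc_{xy}$.
Choose a spanning tree $T$ with probability proportional to the product of the conductances of its edges. For unit conductances, $T$ is the UST.
Given distinct vertices $u,v$, let $\gamma=[u,v]_T$ be the path joining them in $T$, endpoints included, and let $d_T(u,v)$ be its number of edges. Set
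\begin{equation}\label{eq:def}
 p_{u,v}(x)=\PP(x\in\gamma),\qquad
 \ad(u,v)=\EE d_T(u,v)=\sum_{x\ne v}p_{u,v}(x).
\end{equation}
Let $g_{u,v}$ be the voltage of the unit current from $u$ to $v$, normalized to vanish at $v$. Its maximum is $g_{u,v}(u)=R(u,v)$, the effective resistance.
We write $p$ and $g$ when the endpoints are clear.

Our upper bounds rest on the following estimate.

\begin{theorem}[Cubic resistance inequality]\label{thm:cubic}
For all $G,u,v$ as above and all $t>0$,
\begin{equation}\label{eq:cubic}
 \sum_{x\ne v:\ g(x)\le t}\frac{p(x)^3}{c_x}\le2t.
\end{equation}
Hence, if $U\subseteq V\setminus\{v\}$ and $g\le t$ on $U$, then
\begin{equation}\label{eq:holder}
 \sum_{x\in U}p(x)\le(2t)^{1/3}\Bigl(\sum_{x\in U}\sqrt{c_x}\Bigr)^{2/3}.
\end{equation}
In particular, both bounds apply to all of $V\setminus\{v\}$ with $t=R(u,v)$.
\end{theorem}

The idea of the proof is due to Lawler~\cite{Law88} (see also \cite[Chapter~7]{Law91}). He bounded the growth exponent of loop-erased random walk (LERW) on $\ZZ^d$, $d=2,3$, by $(d+2)/3$, using the third moment of an escape probability.
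We organize that argument by the level sets of the voltage, which removes every assumption on the geometry.
The power $3$ in \eqref{eq:cubic} cannot be lowered; see Remark~\ref{rem:power}.

Now let $G$ be a connected simple graph with unit conductances and graph distance $d_G$.
Let $\aad_G$ and $\bar d_G$ be the averages of $\ad(u,v)$ and $d_G(u,v)$ over all pairs of distinct vertices.
Wagner~\cite[Section~1, Question~2]{Wag} asked how large the two ratios
\[
 A_G(u,v)=\frac{\ad(u,v)}{d_G(u,v)},\qquad B_G=\frac{\aad_G}{\bar d_G}
\]
can be. The first is the expected \emph{stretch} of the pair $u,v$.
We determine both maxima up to constant factors.
The notation $\asymp$ means that the ratio of the two sides lies between two positive absolute constants.

\begin{theorem}\label{thm:A}
In every connected simple graph on $n$ vertices,
\begin{equation}\label{eq:A-upper}
 \ad(u,v)\le26\,n^{4/5}R(u,v)^{1/5}.
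\end{equation}
For $1\le k\le n-1$, the maximum of $\ad(u,v)$ over such graphs and over pairs with $d_G(u,v)=k$ is $\asymp n^{4/5}k^{1/5}$. In particular,
\begin{equation}\label{eq:A}
 \max_{|V|=n}\ \max_{u\ne v}A_G(u,v)\asymp n^{4/5}.
\end{equation}
\end{theorem}

The complete graph has stretch of order $\sqrt n$~\cite{MM}, and the trivial upper bound is $n-1$. We know of no earlier improvement of this upper bound that holds for all simple graphs.
Known estimates for distances in the UST use additional information, such as a spectral gap~\cite{Ald,CHL}, high-dimensionality~\cite{MNS}, or large degrees~\cite{ANS,NP}.
The restriction to simple graphs is needed: with parallel edges, the trivial bound has the right order (Remark~\ref{rem:multi}).

Averaging over pairs does not change the exponent, but it introduces an iterated logarithm.

\begin{theorem}\label{thm:B}
For $n\ge16$, with the maximum taken over connected simple graphs,
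\begin{equation}\label{eq:B}
 \max_{|V|=n}B_G\asymp\Bigl(\frac{n}{\log\log n}\Bigr)^{4/5}.
\end{equation}
\end{theorem}

The lower bounds in both theorems come from chains of cliques. Such chains also appear in the discussion of the UST diameter by Nachmias and Peres~\cite[Section~7]{NP}; here consecutive cliques communicate through a layer whose size is the square root of theirs.
For Theorem~\ref{thm:B} we add a hierarchy of shortcuts, in the spirit of the classical constructions that reduce the diameter of a path~\cite{Yao,BTS}. Depth of order $\log\log n$ suffices to keep the tree path mostly on the chain, and the upper bound shows that this loss cannot be avoided.
Wagner's separate question on the efficient computation of $\ad(u,v)$ is not treated here.

\smallskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:cubic} contains the proof of Theorem~\ref{thm:cubic}.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}.
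In Section~\ref{sec:further} we show that three independent LERWs on a transient graph of bounded degree have finitely many common points, and we record bounds for sparse graphs.
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{The cubic resistance inequality}\label{sec:cubic}

Let $X$ be the random walk with transition probabilities $c_{xy}/c_x$, and write $\PP_x$ for its law when $X_0=x$.
For a vertex or a set of vertices $S$, let $\tau_S$ and $\tau_S^+$ be the first times $j\ge0$ and $j\ge1$ at which $X$ visits $S$.
Let $\LE$ denote chronological loop-erasure, and put $\cE(f)=\sum_{xy\in E}c_{xy}(f(x)-f(y))^2$.
We need the following classical facts. The first is due to Pemantle~\cite{Pem} and Wilson~\cite{Wil}, and all four are proved in \cite[Chapters~2 and~4]{LP}.

\begin{theorem}[Trees, walks and currents]\label{thm:input}
Let $u\ne v$ be vertices of a finite connected network.
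\begin{enumerate}
\item[(a)] The path $\gamma$, read from $u$ to $v$, has the law of $\LE(X[0,\tau_v])$ under $\PP_u$.
\item[(b)] For each edge $xy$, we have $\PP(xy\in T)=c_{xy}R(x,y)$.
\item[(c)] Under $\PP_u$, the expected number of visits to $x$ before $\tau_v$ is $c_xg(x)$.
\item[(d)] For nonempty $S\subseteq V\setminus\{v\}$,
\[
 c_v\PP_v(\tau_S<\tau_v^+)=\min\{\cE(f):f(v)=0,\ f=1\text{ on }S\}.
\]
\end{enumerate}
\end{theorem}

We also use Thomson's principle and Rayleigh's monotonicity law. In particular, $R\le d_G$ for unit conductances.

Since $g$ is the voltage of a unit current,
\[
 \sum_{xy\in E}c_{xy}(g(x)-g(y))(f(x)-f(y))=f(u)-f(v)
\]
for every $f$. The increments of $f=g\wedge t$ have the same sign as those of $g$ and are no larger in absolute value. Therefore
\begin{equation}\label{eq:energy}
 \cE(g\wedge t)\le t,\qquad t>0.
\end{equation}

For a self-avoiding path $\eta$ in $V\setminus\{v\}$ from $u$ to a vertex $x$, possibly of length zero, define
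\[
 \mu(\eta)=\sum_{j\ge0}\PP_u\bigl(j<\tau_v,\ \LE(X[0,j])=\eta\bigr),\qquad
 q(\eta)=\PP_x(\tau_v<\tau_\eta^+).
\]
The path $\LE(X[0,\tau_v])$ begins with $\eta$ exactly when there is a time $j<\tau_v$ such that $\LE(X[0,j])=\eta$ and $X[j+1,\tau_v]$ avoids $\eta$.
This time is unique, being that of the last visit to $x$, and the next vertex of the loop-erasure is $X_{j+1}$.
The Markov property thus gives
\begin{align}
 \PP(\gamma\text{ begins with }\eta)&=\mu(\eta)q(\eta),\label{eq:initial}\\
 \PP(\gamma\text{ begins with }\eta\text{ followed by }y)
 &=\mu(\eta)\frac{c_{xy}}{c_x}\PP_y(\tau_v<\tau_\eta).\label{eq:laplacian}
\end{align}
The second identity is the Laplacian walk description of LERW~\cite{Law87}.

\begin{proposition}\label{prop:excursion}
Let $\xi$ be a self-avoiding path from $u$ to $v$. For $x\in\xi\setminus\{v\}$, let $\xi_x$ be its initial segment ending at $x$. Then, for every $s>0$,
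\[
 \sum_{x\in\xi:\ g(x)\ge s}c_x\,q(\xi_x)^2\le\frac1s.
\]
\end{proposition}
\begin{proof}
Put $S=\{g\ge s\}$. This set does not contain $v$, and we may assume that it is nonempty.
Start $X$ at $v$, and let $\Omega_x$ be the event that $X[1,\tau_v^+]$ visits $x$ exactly once and visits no other vertex of $\xi_x$.
Cut such an excursion at its visit to $x$ and reverse the first piece. This produces two walks from $x$ to $v$, each avoiding $\xi_x$ after time zero. By reversibility,
\[
 c_v\PP_v(\Omega_x)=c_x\,q(\xi_x)^2.
\]
If $x$ precedes $x'$ on $\xi$, then $\Omega_x$ requires a visit to $x$ and $\Omega_{x'}$ forbids one. So these events are disjoint.
For $x\in S$, they are contained in $\{\tau_S<\tau_v^+\}$.
By Theorem~\ref{thm:input}(d) and \eqref{eq:energy}, the sum is at most $\cE((g\wedge s)/s)\le1/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
For $x\ne v$, write $\sum_{\eta\to x}$ for the sum over self-avoiding paths from $u$ to $x$ in $V\setminus\{v\}$. Set $w(x)=\sum_{\eta\to x}\mu(\eta)q(\eta)^3$.
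Apply Proposition~\ref{prop:excursion} to $\xi=\gamma$ and take expectations. By \eqref{eq:initial},
\begin{equation}\label{eq:third}
 \sum_{x:\ g(x)\ge s}c_xw(x)\le\frac1s,\qquad s>0.
\end{equation}
By \eqref{eq:initial} and Theorem~\ref{thm:input}(c),
\[
 p(x)=\sum_{\eta\to x}\mu(\eta)q(\eta),\qquad
 \sum_{\eta\to x}\mu(\eta)=c_xg(x).
\]
H\"older's inequality therefore gives $p(x)^3\le c_x^2g(x)^2w(x)$.
Using $g(x)^2=\int_0^{g(x)}2s\dd s$ and then \eqref{eq:third}, we find
\[
 \sum_{x\ne v:\ g(x)\le t}\frac{p(x)^3}{c_x}
 \le\int_0^t2s\sum_{x:\ s\le g(x)\le t}c_xw(x)\dd s\le2t.
\]
This is \eqref{eq:cubic}. Writing $p(x)=(p(x)^3/c_x)^{1/3}c_x^{1/3}$ and applying H\"older's inequality again yields \eqref{eq:holder}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

In this section and the next, all graphs are simple and have unit conductances, so $c_x=\deg x$.
Theorem~\ref{thm:cubic} controls the vertices of small degree. For those of large degree we exchange one edge of the tree.
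Write $\vol K=\sum_{x\in K}\deg x$.

\begin{lemma}\label{lem:swap}
Let $K\subseteq V$, and suppose that at most $M$ vertices have a neighbour in $K$. Then
\[
 \sum_{x\in K}p(x)\deg x\le3M+\sqrt{8M\vol K}.
\]
\end{lemma}
\begin{proof}
Order $\gamma$ from $u$ to $v$. For $y\in V$, let $\pi(y)$ be the vertex of $\gamma$ closest to $y$ in $T$.
Call $(x,y,z)$ \emph{admissible} if $x\in\gamma$, $xy\in E$, and $z$ lies on $\gamma$ strictly between $x$ and $\pi(y)$. In this case $xy\notin T$.

Fix $z$, and consider a tree $T$ with an admissible triple $(x,y,z)$ in which $x$ precedes $\pi(y)$.
Let $z'$ be the predecessor of $z$ on $\gamma$. The edge $z'z$ lies on the cycle closed by $xy$, so $T'=T-z'z+xy$ is a spanning tree.
Its path $\gamma'$ from $u$ to $v$ consists of $[u,x]_T$, the edge $xy$, and $[y,v]_T$.
In $T'$, the vertex $z'$ is joined to $\gamma'$ by $[z',x]_T$.
Thus $x$ is the vertex of $\gamma'$ closest to $z'$ in $T'$, and $y$ is its successor on $\gamma'$.
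It follows that $(T',z')$ determines $(T,x,y)$.

Since $z'$ is a neighbour of $z$, the expected number of these triples is at most $\deg z$. The case where $x$ follows $\pi(y)$ is symmetric.
If $P_y$ counts the admissible triples with second entry $y$ and third entry in $K$, we conclude that
\begin{equation}\label{eq:triples}
 \EE\sum_yP_y\le2\vol K.
\end{equation}

Let $n_y$ be the number of neighbours of $y$ in $\gamma\cap K$. Suppose that $a$ of them precede $\pi(y)$ and $b$ of them follow it.
Any two on the same side give an admissible triple, so
\[
 P_y\ge\binom a2+\binom b2\ge\tfrac12\bigl((a-1)_+^2+(b-1)_+^2\bigr).
\]
Hence $n_y\le a+b+1\le3+2\sqrt{P_y}$.
At most $M$ of the numbers $n_y$ are nonzero, and $G$ is simple. By the Cauchy--Schwarz inequality,
\[
 \sum_{x\in\gamma\cap K}\deg x=\sum_yn_y\le3M+2\Bigl(M\sum_yP_y\Bigr)^{1/2}.
\]
Take expectations, and use Jensen's inequality and \eqref{eq:triples}.
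\end{proof}

\begin{proposition}\label{prop:local}
Let $U\subseteq V\setminus\{v\}$, and suppose that at most $M$ vertices belong to $U$ or have a neighbour in $U$. Then, for every $\Delta\ge1$,
\begin{equation}\label{eq:high}
 \sum_{x\in U:\ \deg x\ge\Delta}p(x)\le\frac{24M}{\sqrt\Delta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:local}
 \sum_{x\in U}p(x)\le26\,M^{4/5}R(u,v)^{1/5}.
\end{equation}
\end{proposition}
\begin{proof}
For $D\ge1$, the set $K=\{x\in U:D\le\deg x<2D\}$ has $\vol K\le2DM$.
Lemma~\ref{lem:swap} gives
\[
 \sum_{x\in K}p(x)\le\frac{3M+4M\sqrt D}{D}\le\frac{7M}{\sqrt D}.
\]
Summing over $D=2^i\Delta$, $i\ge0$, proves \eqref{eq:high}.

Put $R=R(u,v)$. If $R\ge M$, then \eqref{eq:local} follows from $|U|\le M$.
Otherwise take $\Delta=(M/R)^{2/5}$.
By \eqref{eq:holder}, the vertices of degree less than $\Delta$ contribute at most
\[
 (2R)^{1/3}M^{2/3}\Delta^{1/3}=2^{1/3}M^{4/5}R^{1/5}.
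\]
By \eqref{eq:high}, the others contribute at most $24M^{4/5}R^{1/5}$.
\end{proof}

We turn to the examples. For integers $\sigma,N\ge1$, the \emph{chain} $Q=Q(\sigma,N)$ consists of independent sets $L_0,\ldots,L_N$ of size $\sigma$ and cliques $I_1,\ldots,I_N$ of size $\sigma^2$, all disjoint.
Every vertex of $I_i$ is joined to every vertex of $L_{i-1}\cup L_i$. The chain has at most $3N\sigma^2$ vertices.
Fix one vertex $z_i$ in each $L_i$, and write $R_Q$ for effective resistance in $Q$.

\begin{lemma}\label{lem:chain}
For $0\le a<b\le N$,
\begin{equation}\label{eq:chain-R}
 R_Q(z_a,z_b)\le\frac{2(\sigma+b-a)}{\sigma^3}.
\end{equation}
Let $G$ be a connected simple graph obtained from $Q$ by adding vertices and edges, with no new edge incident to any $I_i$. Then the path $\gamma=[z_0,z_N]_T$ in $G$ satisfies
\begin{equation}\label{eq:chain-length}
 \ad(z_0,z_N)\ge\frac{\sigma}{12}\sum_{i=1}^N\PP(\gamma\cap I_i\ne\varnothing).
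\end{equation}
\end{lemma}
\begin{proof}
Send a unit flow through $z_a,I_{a+1},L_{a+1},\ldots,I_b,z_b$, spread evenly over the edges at each stage.
The first and last stages have energy $\sigma^{-2}$ each. Each of the other $2(b-a-1)$ stages has energy $\sigma^{-3}$. Thomson's principle gives \eqref{eq:chain-R}.

Fix $I=I_i$, and put $\partial=L_{i-1}\cup L_i$ and $v=z_N$.
Condition on an initial segment $\eta$ of $\gamma$ that ends in $I$ and contains $t<\sigma^2$ vertices of $I$.
By \eqref{eq:laplacian}, the next vertex $y$ is chosen among the neighbours of the tip with probability proportional to $\varphi(y)=\PP_y(\tau_v<\tau_\eta)$.
This function vanishes on $\eta$. By symmetry, it takes a single value $\alpha$ on $I\setminus\eta$.
Harmonicity at a vertex of $I\setminus\eta$ reads
\[
 (\sigma^2-1+2\sigma)\alpha=(\sigma^2-t-1)\alpha+\sum_{y\in\partial}\varphi(y).
\]
Thus $\partial$ has total weight $(t+2\sigma)\alpha$, while $I\setminus\eta$ has total weight $(\sigma^2-t)\alpha$.
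The probability of leaving $I$ at this step is therefore $(t+2\sigma)/(\sigma^2+2\sigma)$, which is at most $3/\sigma$ when $t\le\sigma$.

After its first entrance into $I$, the path thus leaves with $t<\sigma/6$ with conditional probability at most $1/2$.
Hence $\EE|\gamma\cap I|\ge(\sigma/12)\PP(\gamma\cap I\ne\varnothing)$. Summing over $i$ proves \eqref{eq:chain-length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Taking $U=V\setminus\{v\}$ and $M=n$ in \eqref{eq:local} gives \eqref{eq:A-upper}. Since $R\le d_G$, all the upper bounds follow.

For the lower bound, suppose first that $k>n/4$. Any $n$-vertex tree with two vertices at distance $k$ then suffices, as $k\ge(n/4)^{4/5}k^{1/5}$.

If $k\le n/4$, put
\[
 \sigma=\lfloor(n/4k)^{1/5}\rfloor,\qquad N=k\sigma^3.
\]
The chain $Q(\sigma,N)$ has at most $3n/4$ vertices.
Join $u=z_0$ to $v=z_N$ by a new path of length $k$, and attach leaves to $u$ until there are $n$ vertices.
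The distance from $u$ to $v$ within $Q$ is $2N$, so $d_G(u,v)=k$.

Let $\rho=R_Q(u,v)$. By \eqref{eq:chain-R}, $\rho\le4k$.
By Theorem~\ref{thm:input}(b), each edge of the new path is absent from $T$ with probability $1/(k+\rho)$, and no two can be absent together.
So one of them is absent with probability at least $1/5$. On that event, $\gamma$ lies in $Q$ and meets every $I_i$.
Now \eqref{eq:chain-length} gives
\begin{equation}\label{eq:A-lower}
 \ad(u,v)\ge\frac{N\sigma}{60}=\frac{k\sigma^4}{60}\ge c\,n^{4/5}k^{1/5}.
\end{equation}
The case $k=1$ gives the lower bound in \eqref{eq:A}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

Since $1\le B_G\le n$, it is enough to treat large $n$.
For the upper bound, we cover a ball of radius comparable to $\log\log n$ by sets, each of which is well connected to one of a small number of hubs. We then apply Theorem~\ref{thm:cubic} to paths ending at the hubs, for which most of these vertices have a small voltage.

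\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:B}]
Write $d=d_G$ and $\bar d=\bar d_G$. Choose a vertex $o$ with $\sum_xd(o,x)\le n\bar d$.
The triangle inequality in $T$ gives
\begin{equation}\label{eq:root}
 \aad_G\le\frac2n\sum_{u\ne o}\ad(u,o).
\end{equation}
Put $j=\lfloor\frac13\log\log n\rfloor$, with natural logarithms, and let $W=\{x:d(o,x)\le j\}$.
We fix $u\ne o$ and split the sum $\ad(u,o)=\sum_{x\ne o}p_{u,o}(x)$ according to whether $x\in W$.

\emph{Vertices outside the ball.}
Every vertex of $V\setminus W$, and each of its neighbours, is at distance at least $j$ from $o$. There are at most $n\bar d/j$ vertices at such a distance. By \eqref{eq:local},
\begin{equation}\label{eq:far}
 \sum_{x\notin W}p_{u,o}(x)\le26\,(n\bar d/j)^{4/5}d(u,o)^{1/5}.
\end{equation}

\emph{Covering the ball.}
Fix a shortest-path tree of $W$ rooted at $o$. Children and descendants below refer to this deterministic tree, and each vertex counts as its own descendant.
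Let $m(x)$ be the number of descendants of $x$. For $i\ge0$, define
\[
 \theta_i=2^{-j12^i},\qquad H_i=\{o\}\cup\{x\in W:m(x)\ge\theta_in\}.
\]
The sets $H_i$ increase with $i$. Vertices at the same depth have disjoint sets of descendants, so
\begin{equation}\label{eq:hubs}
 |H_i|\le1+j/\theta_i\le2j/\theta_i.
\end{equation}
Since $12^j\le(\log n)^{0.83}$, we have $|H_j|=n^{o(1)}$.
For $a\in H_i$, let $K_{i,a}$ be the set of descendants of those children $w$ of $a$ that satisfy $m(w)<\theta_{i+1}n$.
We claim that
\begin{equation}\label{eq:cover}
 W=H_j\cup\bigcup_{i=0}^j\ \bigcup_{a\in H_i}K_{i,a}.
\end{equation}
Indeed, let $o=w_0,w_1,\ldots,w_r=x$ be the path to $x\in W$ in the shortest-path tree, so that $r\le j$.
One of the $j+1$ disjoint intervals $[\theta_{i+1}n,\theta_in)$, $0\le i\le j$, contains none of the numbers $m(w_1),\ldots,m(w_r)$.
For this $i$, let $a=w_s$ be the last vertex of the path in $H_i$.
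If $s=r$, then $x\in H_j$.
Otherwise $m(w_{s+1})<\theta_in$, hence $m(w_{s+1})<\theta_{i+1}n$, and $x\in K_{i,a}$.

\emph{Paths ending at a hub.}
Put $\Delta=j^2n^{2/5}$. Fix $0\le i\le j$, $a\in H_i$ and $y\in\{u,o\}\setminus\{a\}$. Write
\[
 K=K_{i,a},\qquad g=g_{y,a},\qquad t=(j\theta_{i+1})^{1/2}=j^{1/2}\theta_i^6\le1.
\]
Suppose that a child of $a$ has a descendant at which $g>t$. The path from $a$ to this descendant has at most $j$ edges, and $g\wedge t$ rises from $0$ to $t$ along it. So the path contributes at least $t^2/j$ to $\cE(g\wedge t)$.
Paths through different children are edge-disjoint. By \eqref{eq:energy}, there are at most $j/t$ such children, and therefore
\[
 |\{x\in K:g(x)>t\}|\le\frac jt\,\theta_{i+1}n=tn.
\]
Apply \eqref{eq:holder} to the vertices of $K$ of degree less than $\Delta$. We use the level $t$ for those with $g\le t$, and the level $R(y,a)\le j+d(u,o)$ for the others. This gives
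\begin{align*}
 \sum_{x\in K:\ \deg x<\Delta}p_{y,a}(x)
 &\le\Delta^{1/3}\Bigl((2t)^{1/3}n^{2/3}+(2R(y,a))^{1/3}(tn)^{2/3}\Bigr)\\
 &\le Cj\,d(u,o)\,\Delta^{1/3}n^{2/3}t^{1/3}
 \le Cj^2\theta_i^2\,n^{4/5}d(u,o).
\end{align*}

In any tree, $[u,o]_T\subseteq[u,a]_T\cup[o,a]_T$. Since $a\notin K$, it follows that on $K$ the function $p_{u,o}$ is at most the sum of the functions $p_{y,a}$ over $y\in\{u,o\}\setminus\{a\}$.
We now sum over $a$ and $i$, using \eqref{eq:hubs} and $\sum_i\theta_i\le2^{1-j}$.
We bound the contribution of $H_j$ by $|H_j|$, and that of the vertices of degree at least $\Delta$ by \eqref{eq:high} with $M=n$.
By \eqref{eq:cover},
\begin{equation}\label{eq:near}
 \sum_{x\in W\setminus\{o\}}p_{u,o}(x)
 \le Cj^32^{-j}n^{4/5}d(u,o)+|H_j|+\frac{24n^{4/5}}j
 \le\frac{Cn^{4/5}d(u,o)}j.
\end{equation}

Finally, insert \eqref{eq:far} and \eqref{eq:near} into \eqref{eq:root}. We have $\frac1n\sum_ud(u,o)\le\bar d$, and by Jensen's inequality $\frac1n\sum_ud(u,o)^{1/5}\le\bar d^{1/5}$. Thus $\aad_G\le C\bar d\,(n/j)^{4/5}$, as required.
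\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:B}]
We first add shortcuts to a chain, and then attach leaves to bring the average distance down to a constant.

\emph{The shortcuts.}
Let $\sigma=2^s$ with $s\ge5$, and put $\kappa=\sigma^3$. For $r\ge0$, define
\[
 a_r=2^r+r+13,\qquad \ell_r=\max\{1,\kappa2^{-a_r}\}.
\]
Let $J$ be the first index with $\ell_J=1$. Then $1\le J\le\lceil\log_2(3s)\rceil$, and $\ell_0>\cdots>\ell_J$ are powers of two.
For $0\le r<J$,
\begin{equation}\label{eq:scales}
 \varepsilon_r:=\frac{\ell_r^2}{\kappa\ell_{r+1}}\le2^{a_{r+1}-2a_r}=2^{-r-12}.
\end{equation}

Take the chain $Q(\sigma,N)$ with $N=\ell_0=2^{-14}\kappa$.
Each $1\le i<N$ has a unique \emph{level} $r<J$ such that $\ell_{r+1}$ divides $i$ and $\ell_r$ does not.
For each such $i$, add the edge $z_{i'}z_i$, where $i'=\ell_r\lfloor i/\ell_r\rfloor$. Add also the edge $z_0z_N$. We call these edges shortcuts.
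The resulting graph is simple.
The index $i'$ is either zero or has a smaller level than $i$. Hence every $z_i$ is within distance $J$ of $z_0$, and every vertex is within distance $J+2$ of $z_0$.

\emph{The tree path stays long.}
Call $I_i$ \emph{bypassed} if $T$ contains a shortcut $z_az_b$ with $a<i\le b$.
If $I_i$ is not bypassed, then $[z_0,z_N]_T$ meets it.
By Theorem~\ref{thm:input}(b), Rayleigh's law and \eqref{eq:chain-R}, a shortcut $z_az_b$ belongs to $T$ with probability at most $2(\sigma+b-a)/\kappa$. It bypasses $b-a$ cliques.
There are at most $N/\ell_{r+1}$ indices of level $r$, and their shortcuts have $b-a<\ell_r$.
So the expected number of bypassed cliques is at most
\[
 \frac{2N(\sigma+N)}\kappa+\sum_{r<J}\frac N{\ell_{r+1}}\cdot\frac{2\ell_r(\sigma+\ell_r)}\kappa
 \le2N\Bigl(2^{-10}+2^{-14}+\sum_{r<J}(\sqrt{\varepsilon_r}+\varepsilon_r)\Bigr)\le\frac N2.
\]
Here we used \eqref{eq:scales} and $\sigma\ell_r/(\kappa\ell_{r+1})\le\sqrt{\varepsilon_r}$, which holds because $\sigma\le\sqrt\kappa$.
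By \eqref{eq:chain-length},
\begin{equation}\label{eq:long}
 \ad(z_0,z_N)\ge\frac{N\sigma}{24}\ge c\sigma^4.
\end{equation}

\emph{Adding leaves.}
Put $\lambda=\log\log n$, and let $\sigma$ be the largest power of two with $\sigma^5\le n/\lambda$.
The graph above has at most $3N\sigma^2\le n/\lambda$ vertices, and $J\le C\lambda$.
Complete it to an $n$-vertex graph $G$ by attaching leaves to $z_0$ and $z_N$, at least $n/5$ to each. This does not affect \eqref{eq:long}.
Since
\[
 \sum_xd_G(z_0,x)\le2n+(J+2)\frac n\lambda\le Cn,
\]
we have $\bar d_G\le C$.
On the other hand, at least $n^2/25$ pairs consist of a leaf at $z_0$ and a leaf at $z_N$, and the tree path of each such pair contains $[z_0,z_N]_T$.
Therefore $B_G\ge c\sigma^4\ge c(n/\lambda)^{4/5}$.
\end{proof}

\section{Further applications}\label{sec:further}

\subsection{Triple intersections of infinite LERWs}

Let $G$ be an infinite, connected, locally finite, transient network. Let $\eta_u=\LE(X[0,\infty))$ for a walk started at $u$, and let $R(u,\infty)<\infty$ be the resistance from $u$ to infinity.
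Three independent simple random walks on $\ZZ^3$ have infinitely many common points a.s.; see \cite{Law91}. Bounded degree is enough to exclude this for their loop-erasures.

\begin{proposition}\label{prop:triple}
For every vertex $u$,
\[
 \sum_x\frac{\PP(x\in\eta_u)^3}{c_x}\le2R(u,\infty).
\]
If $\sup_xc_x<\infty$, then three independent infinite LERWs, with arbitrary starting points, have a finite expected number of common vertices.
\end{proposition}
\begin{proof}
Exhaust $V$ by finite connected sets $V_n\ni u$, and identify $V\setminus V_n$ to a single vertex $v_n$.
This leaves $c_x$ unchanged for $x\in V_n$, and $R(u,v_n)\le R(u,\infty)$.
The walk visits each vertex finitely often, so for fixed $x$ the indicator of $\{x\in\LE(X[0,j])\}$ converges a.s.\ to that of $\{x\in\eta_u\}$.
Hence $p_{u,v_n}(x)\to\PP(x\in\eta_u)$, and the first claim follows from \eqref{eq:cubic} and Fatou's lemma.
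For starting points $u_1,u_2,u_3$, the expected number of common vertices is $\sum_x\prod_{i=1}^3\PP(x\in\eta_{u_i})$. This is finite by H\"older's inequality.
\end{proof}

\subsection{Sparse graphs and multigraphs}

When there are few edges, Theorem~\ref{thm:cubic} alone improves on \eqref{eq:A-upper}.

\begin{proposition}\label{prop:sparse}
In a connected multigraph with $n$ vertices and $m$ edges of unit conductance,
\begin{equation}\label{eq:sparse}
 \ad(u,v)\le\bigl(4mnR(u,v)\bigr)^{1/3}.
\end{equation}
In particular, $A_G(u,v)\le(12n^2)^{1/3}$ for every simple planar graph.
\end{proposition}
\begin{proof}
Merging parallel edges into one edge with the summed conductance preserves the law of the vertex sequence of $\gamma$.
Apply \eqref{eq:holder} with $t=R(u,v)$, and use $(\sum_x\sqrt{c_x})^2\le2mn$. A simple planar graph has $m\le3n$.
\end{proof}

We do not claim that the exponent $2/3$ is optimal for planar graphs.

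\begin{remark}\label{rem:power}
The example in \eqref{eq:A-lower} with $k=1$ has $n\asymp\sigma^5$, $m\asymp\sigma^7$, $R(u,v)\le1$ and $\ad(u,v)\ge c\sigma^4$. So \eqref{eq:sparse} cannot be improved by more than a constant factor in general.
In the same example, the $\sigma^5$ clique vertices have degree at most $3\sigma^2$, and by the proof of Lemma~\ref{lem:chain} the average of $p$ over them is at least $1/(60\sigma)$.
For $1\le\alpha<3$, Jensen's inequality gives $\sum_{x\ne v}p(x)^\alpha/c_x\ge c\sigma^{3-\alpha}$, which is unbounded. Thus \eqref{eq:cubic} fails for these smaller powers, whatever the constant.
\end{remark}

\begin{remark}\label{rem:multi}
Take a path on $n$ vertices from $u$ to $v$, replace each edge by $n$ parallel edges, and add one edge $uv$.
By Theorem~\ref{thm:input}(b), the added edge lies in $T$ with probability less than $1/2$.
Hence $A_G(u,v)\ge(n-1)/2$ in this multigraph.
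\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald} D.~J. Aldous, The random walk construction of uniform spanning trees and uniform labelled trees, \emph{SIAM J. Discrete Math.} \textbf{3} (1990), 450--465.

\bibitem{ANS} N.~Alon, A.~Nachmias and M.~Shalev, The diameter of the uniform spanning tree of dense graphs, \emph{Combin. Probab. Comput.} \textbf{31} (2022); arXiv:2009.09656.

\bibitem{BTS} H.~L. Bodlaender, G.~Tel and N.~Santoro, Trade-offs in non-reversing diameter, \emph{Nordic J. Comput.} \textbf{1} (1994), 111--134.

\bibitem{CHL} F.~Chung, P.~Horn and L.~Lu, Diameter of random spanning trees in a given graph, \emph{J. Graph Theory} \textbf{69} (2012), 223--240.

\bibitem{Law87} G.~F. Lawler, Loop-erased self-avoiding random walk and the Laplacian random walk, \emph{J. Phys. A} \textbf{20} (1987), 4565--4568.

\bibitem{Law88} G.~F. Lawler, Loop-erased self-avoiding random walk in two and three dimensions, \emph{J. Stat. Phys.} \textbf{50} (1988), 91--108.

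\bibitem{Law91} G.~F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MM} A.~Meir and J.~W. Moon, The distance between points in random trees, \emph{J. Combin. Theory} \textbf{8} (1970), 99--103.

\bibitem{MNS} P.~Michaeli, A.~Nachmias and M.~Shalev, The diameter of uniform spanning trees in high dimensions, \emph{Probab. Theory Related Fields} \textbf{179} (2021); arXiv:1911.12319.

\bibitem{NP} A.~Nachmias and Y.~Peres, The local limit of uniform spanning trees, \emph{Probab. Theory Related Fields} \textbf{182} (2022); arXiv:2011.08833.

\bibitem{Pem} R.~Pemantle, Choosing a spanning tree for the integer lattice uniformly, \emph{Ann. Probab.} \textbf{19} (1991), 1559--1574.

\bibitem{Wag} S.~Wagner, contribution to \emph{Open problems from Random walks on graphs and potential theory} (J.~Sylvester, ed.), University of Warwick, 18--22 May 2015.

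\bibitem{Wil} D.~B. Wilson, Generating random spanning trees more quickly than the cover time, \emph{Proc. 28th ACM Symposium on Theory of Computing} (1996), 296--303.

\bibitem{Yao} A.~C. Yao, Space-time tradeoff for answering range queries, \emph{Proc. 14th ACM Symposium on Theory of Computing} (1982), 128--136.

\end{thebibliography}
\end{document}
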